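\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Np}{\mathcal{N}_+}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
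\newcommand{\ee}{e^{ce^{c|t|}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Norm Approximation \\ for Many-Body Dynamics in the Gross-Pitaevskii Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraci, Oldenburg and Schlein proved that the evolution of a Bose-Einstein condensate of $N$ particles in the Gross-Pitaevskii regime is approximated in $L^2(\bR^{3N})$ by a Bogoliubov dynamics, with an error of order $N^{-1/8}$. We give a short proof of this theorem, with the rate $N^{-1/7}$ and with less regularity of the condensate. The proof does not propagate bounds on the excitations along the many-body evolution, and it does not conjugate with a cubic unitary operator. Instead, we test an explicit approximate solution against the vectors in a spectral window of the Hamiltonian. These vectors obey a static energy estimate, and the window is invariant under the Schr\"odinger flow.
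\end{abstract}

\section{Introduction}

A gas of $N$ bosons is in the Gross-Pitaevskii regime if it occupies a region of unit size and its interaction has a scattering length proportional to $1/N$. In the absence of external fields, its Hamilton operator is
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}^N N^2V(N(x_i-x_j))
\end{equation}
on the space $L^2_s(\bR^{3N})$ of symmetric wave functions, where $V\geq0$ has compact support. If a confining potential is added, the ground state energy is given to leading order by the Gross-Pitaevskii functional \cite{LSY}, and the ground state is a complete Bose-Einstein condensate \cite{LS}. The low-lying spectrum is described by Bogoliubov theory; see \cite{BBCS} for the torus and \cite{NT,BSS} for traps.

Once the trap is removed, the gas evolves with $e^{-iH_Nt}$. Condensation persists, and the condensate follows the time-dependent Gross-Pitaevskii equation. This was shown by Erd\H{o}s, Schlein and Yau \cite{ESY} and, with other methods, in \cite{P,BDS}. The optimal rate is due to Brennecke and Schlein \cite{BS}, whose argument was shortened by Brennecke and Kroschinsky \cite{BK}.

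These results concern reduced densities. An approximation of the wave function itself must also describe the particles outside the condensate. Such approximations were found for mean-field interactions, for instance in \cite{GMM,LNS}, and for all scalings below the Gross-Pitaevskii one in \cite{BCS,BNNS}. For \eqref{eq:HN}, the problem was solved by Caraci, Oldenburg and Schlein \cite{COS}. Their proof has three substantial parts. The generator of the fluctuations is conjugated with a generalized Bogoliubov transformation, whose action is only known through an expansion. The result is conjugated with the exponential of a cubic operator, which has to be controlled on the energy space. Finally, the errors are estimated with the a-priori bounds of \cite{BS} for the many-body evolution. The recent work \cite{CZW} on higher moments builds on the same construction. We are not aware of another proof of the norm approximation.

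In the present paper, we prove the main theorem of \cite{COS} without these three parts. The argument rests on the following observations.
\begin{itemize}
\item[1)] Let $E_N$ be the conserved energy of the condensate. The approximating state lies, up to an error $N^{-1/6}$, in the spectral subspace $|H_N-E_N|\leq N^{2/3}$. Every normalized vector in this subspace has a weighted excitation energy of order at most $N^{2/3}$. This follows by testing $H_N-E_N$ against one suitable vector. Since the subspace is invariant under $e^{-iH_Nt}$, no Gronwall argument for the many-body evolution is needed.
\item[2)] An approximate solution does not have to be the image of a unitary map. We simply add a cubic term to the Bogoliubov state. The sum solves the Schr\"odinger equation up to an error of order roughly $N^{-1/2}$ in the dual of the energy norm, which beats the factor $N^{1/3}$ coming from 1).
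\item[3)] After completing a square in the potential energy, the generator takes a closed form in which only exact Bogoliubov transformations appear.
\end{itemize}
Apart from standard facts on Fock space and on propagators, we quote only bounds on the two-body scattering solution and on Sobolev norms of the condensate (Lemma \ref{lm:known}). Unlike \cite{BS,BK}, our method does not give the optimal bound on the expected number of excitations.

Several ingredients are taken from earlier work. The excitation map is from \cite{LNSS,LNS}, and the description of correlations by a Bogoliubov transformation is from \cite{BDS,BS}. Completing the square with the scattering solution is an idea of \cite{BFS}, developed further in \cite{Br,BBCO} and applied to dynamics in \cite{BK}. Cubic corrections go back to \cite{YY,BBCS}; ours is a modification of the first-order term of the cubic phase in \cite{COS}. A spectral cutoff of $H_N$, on the larger scale $N$, was used in \cite{ESY} to regularize initial data. Our weighted estimate is a relative of the localization in the number of excitations used in \cite{LNSS}. What appears to be new is the use of a narrow energy window in place of dynamical a-priori bounds, together with a corrector accurate enough to allow it.

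\section{Setting and Main Result}\label{sec:main}

We begin with the condensate. Fix $\ell\in(0;1/2)$. Let $f_\ell$ be the ground state of $-\Delta+V/2$ on the ball $|x|\leq N\ell$ with Neumann boundary conditions, and let $\lambda_\ell$ be its eigenvalue. We normalize $f_\ell$ to be $1$ on the boundary and extend it by $1$ outside. We set
\[
v=N^2V(N\cdot),\qquad f=f_\ell(N\cdot),\qquad w=1-f,\qquad g=Nvf,\qquad \lambda=N^2\lambda_\ell .
\]
Note that $\|v\|_1\leq C/N$ and $\|g\|_1\leq C$. If $\chi$ is the indicator function of the ball $|x|\leq\ell$ and $N$ is large, then
\begin{equation}\label{eq:scat}
\Delta w=\lambda\chi f-\tfrac12 vf\qquad\text{on }\bR^3 .
\end{equation}
The condensate wave function, called $\widetilde\ph_t$ in \cite{COS}, solves
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=h_t\ph_t,\qquad h_t=-\Delta+W_t,\qquad W_t=g*|\ph_t|^2,\qquad \ph_0=\ph .
\end{equation}
We put $q_t=1-|\ph_t\ra\la\ph_t|$ and $m_t=\la\ph_t,W_t\ph_t\ra$. The energy $E_N=N(\|\nabla\ph_t\|^2+m_t/2)$ does not depend on $t$.

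Next we turn to the excitations. Let $\cF$ be the bosonic Fock space over $L^2(\bR^3)$, with creation and annihilation operators $a_x^*,a_x$, number operator $\cN$ and kinetic energy $\cK=d\Gamma(-\Delta)$. Let $\cF_{\perp\ph_t}$ be the range of the projection $\Gamma(q_t)$. A superscript $\leq N$ indicates the restriction to $\cN\leq N$. The unitary map $U_{N,t}:L^2_s(\bR^{3N})\to\cF^{\leq N}_{\perp\ph_t}$ is defined by
\begin{equation}\label{eq:U}
U_{N,t}^*\Phi=\sum_{n=0}^N\frac{a^*(\ph_t)^{N-n}}{\sqrt{(N-n)!}}\,\Phi^{(n)} .
\end{equation}
We also use the modified operators $b_x=\sqrt{(1-\cN/N)_+}\;a_x$ and $\tilde b_x=b_x-\ph_t(x)b(\ph_t)$.

Correlations are described by the symmetric kernels
\[
k_t(x,y)=-Nw(x-y)\ph_t(x)\ph_t(y),\qquad \eta_t=(q_t\otimes q_t)k_t
\]
and by the antisymmetric operators
\[
B_t=\frac12\int\eta_t(x,y)\,b_x^*b_y^*\,dxdy-\hc,\qquad
\bB_t=\frac12\int\eta_t(x,y)\,a_x^*a_y^*\,dxdy-\hc
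\]
We identify kernels with operators and write $R_x=R(\cdot,x)$. The Bogoliubov transformation $T_t=e^{\bB_t}$ leaves $\cF_{\perp\ph_t}$ invariant, and
\begin{equation}\label{eq:ahat}
\begin{gathered}
\hat a_x:=T_t^*a_xT_t=a(\gamma_{t,x})+a^*(\sigma_{t,x}),\\
\gamma_t=\sum_{j\geq0}\frac{(\eta_t\bar\eta_t)^j}{(2j)!},\qquad
\sigma_t=\sum_{j\geq0}\frac{(\eta_t\bar\eta_t)^j\eta_t}{(2j+1)!}.
\end{gathered}
\end{equation}
A superscript $(r)$ means that $\eta_t$ is replaced by $r\eta_t$. With this notation,
\begin{equation}\label{eq:Tdot}
-iT_t^*\dot T_t=-i\int_0^1e^{-r\bB_t}\dot\bB_te^{r\bB_t}dr
=-\frac i2\int_0^1dr\int\dot\eta_t(x,y)\,\hat a_x^{(r)*}\hat a_y^{(r)*}\,dxdy+\hc
\end{equation}

We now define the quadratic dynamics. The Bogoliubov Hamiltonian of the potential $g$ is
\begin{equation}\label{eq:bH}
\begin{split}
\bH_t=\;&d\Gamma(h_t)+\int g(x-y)\ph_t(x)\overline{\ph_t(y)}\,a_x^*a_y\,dxdy\\
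&+\frac12\Big[\int g(x-y)\ph_t(x)\ph_t(y)\,a_x^*a_y^*\,dxdy+\hc\Big].
\end{split}
\end{equation}
Using \eqref{eq:ahat} and normal ordering, we define a number $\kappa'_t$, a kernel $G_t$ and a symmetric kernel $F_t$ by
\begin{equation}\label{eq:bJ}
\begin{gathered}
T_t^*\bH_tT_t-iT_t^*\dot T_t-\lambda\Big[\int k_t(x,y)a_x^*a_y^*\,dxdy+\hc\Big]=\kappa_t'+\bJ_t,\\
\bJ_t=d\Gamma(h_t)+\int\big[G_t(x,y)a_x^*a_y+F_t(x,y)a_x^*a_y^*+\overline{F_t(x,y)}a_xa_y\big]dxdy .
\end{gathered}
\end{equation}
The term proportional to $\lambda$ is of order $1/N$; it is there only to match \cite{COS}. On $\cF^{\leq N}$ we consider the generator
\begin{equation}\label{eq:J2N}
\cJ_{2,N}(t)=d\Gamma(h_t)+\int\big[G_t(x,y)\tilde b_x^*\tilde b_y+F_t(x,y)\tilde b_x^*\tilde b_y^*+\overline{F_t(x,y)}\tilde b_x\tilde b_y\big]dxdy
\end{equation}
and the equation
\begin{equation}\label{eq:U2N}
i\partial_t\,\cU_{2,N}(t;t')=\cJ_{2,N}(t)\,\cU_{2,N}(t;t'),\qquad\cU_{2,N}(t';t')=1 .
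\end{equation}
Finally, with $\Pi_t(x,y)=N\ph_t(x)\ph_t(y)$, the phase is given by
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa_N(t)=\;&\frac12\int v(x-y)\big|(\Pi_t+\gamma_t\sigma_t)(x,y)\big|^2dxdy-\Big(N+\frac12\Big)m_t+\|\nabla\sigma_t\|_\HS^2+\kappa''_t,\\
\kappa_t''=\;&\int W_t(x)\|\sigma_{t,x}\|^2dx+\int g(x-y)\ph_t(x)\overline{\ph_t(y)}\,\la\sigma_{t,x},\sigma_{t,y}\ra\,dxdy\\
&+\Im\int_0^1dr\int\dot\eta_t(x,y)\,\la\sigma^{(r)}_{t,x},\gamma^{(r)}_{t,y}\ra\,dxdy .
\end{split}
\end{equation}

\begin{theorem}\label{th:main}
Let $V\in L^3(\bR^3)$ be non-negative and radial, with compact support. Let $\ell\in(0;1/2)$, and let $\ph\in H^4(\bR^3)$ be normalized. Then \eqref{eq:U2N} has a unique strongly continuous unitary propagator, and $\cU_{2,N}(t;t')$ maps $\cF^{\leq N}_{\perp\ph_{t'}}$ onto $\cF^{\leq N}_{\perp\ph_t}$. Let $\psi_N\in L^2_s(\bR^{3N})$ be normalized, and assume that $\xi_N=e^{-B_0}U_{N,0}\psi_N$ satisfies
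\begin{equation}\label{eq:ass}
\sup_N\,\la\xi_N,(\cK^2+\cN^6)\xi_N\ra<\infty .
\end{equation}
Then there are $C,c>0$ such that, for all $t\in\bR$ and all sufficiently large $N$,
\begin{equation}\label{eq:main}
\Big\|e^{-iH_Nt}\psi_N-e^{-i\int_0^t\kappa_N(t')dt'}\,U_{N,t}^*e^{B_t}\,\cU_{2,N}(t;0)\xi_N\Big\|\leq C\ee N^{-1/7}.
\end{equation}
\end{theorem}

{\it Remark.} Theorem \ref{th:main} contains \cite[Theorem 2.2]{COS}, which assumes $\ph\in H^6$ and $\ell$ small, and has the rate $N^{-1/8}$. The generator \eqref{eq:J2N} is the operator written out in \cite[(2.16)--(2.18)]{COS}. Indeed, with $a$ in place of $\tilde b$ and up to constants, $T_t^*\cK T_t$ equals their $\cJ^K_{2,N}$ plus a pairing term with kernel $-\Delta_xk_t$. The rest of $T_t^*\bH_tT_t$ equals their $\cJ^V_{2,N}$ plus the last line of \eqref{eq:bH}. The two pairing kernels add up to the kernel $F^0_t$ in \eqref{eq:F0}, and $F_t^0-\lambda k_t$ is the kernel on lines two to four of their (2.16). The remaining terms there are \eqref{eq:Tdot} and the correction which keeps $d\Gamma(W_t)$ unmodified. Likewise, expanding the square in \eqref{eq:kappa} gives \cite[(2.20)]{COS}.

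{\it Remark.} We correct one misprint in this comparison. In the arXiv version of \cite{COS}, the terms containing $\dot\eta_t$ carry the prefactor $-1$. They stand for the main part of $(i\partial_te^{-B_t})e^{B_t}$, so the prefactor must be $-i/2$, as in \eqref{eq:Tdot}.

\section{Fluctuation Dynamics}\label{sec:fluct}

From now on we often drop the index $t$. We write $X\lesssim Y$ if $X\leq Ce^{c|t|}Y$, with $C,c$ independent of $N$ and $t$. We set $\Np=\cN+1$ and
\[
\|\xi\|_{(s)}=\|\Np^s(\cK+\Np)\xi\| .
\]
For an operator $R$, the notation $R=O(\delta\Np)$ means $\|R\,\Xi\|\lesssim\delta\|\Np\Xi\|$. For functions $X,Y$ of $(x,y)$, with values in $\mathbb C$ or in $\cF$, we put
\[
\la X,Y\ra_v=\int v(x-y)\la X_{xy},Y_{xy}\ra\,dxdy,\qquad\|X\|_v^2=\la X,X\ra_v .
\]
Inside these brackets, $f$ and $w$ stand for $f(x-y)$ and $w(x-y)$.

We use the standard bounds on creation and annihilation operators without comment. In particular, for $s\in\bR$ and a vector-valued function $Y$,
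\[
\Big\|\Np^s\int a_x^*Y_x\,dx\Big\|^2\leq C\int\|\Np^{s+1/2}Y_x\|^2dx,\qquad
\int\|\Np^sa_x\Xi\|^2dx\leq C\|\Np^{s+1/2}\Xi\|^2 .
\]
Since $\|\eta_t\|_\HS\leq C$ by Lemma \ref{lm:kernels}, we also have the usual bound
\begin{equation}\label{eq:TN}
\|\Np^se^{r\bB_t}\Xi\|\leq C\|\Np^s\Xi\|\qquad(s\in\bR,\ |r|\leq1),
\end{equation}
with $C$ depending on $s$ but not on $t$. It follows from Gronwall's lemma in $r$, because $\pm[\Np^{2s},\bB_t]\leq C\Np^{2s}$. Furthermore, for $s\geq0$,
\begin{equation}\label{eq:trace}
\|\Np^sa_xa_y\xi\|_v\leq CN^{-1/2}\|\xi\|_{(s)} .
\end{equation}
To see this, note that $\int(1+p^2)^{-1}(1+|p'-p|^2)^{-1}dp$ is bounded uniformly in $p'$. Cauchy-Schwarz in Fourier space therefore gives
\[
\sup_z\int\|Y(y+z,y)\|^2dy\leq C\|(1-\Delta_x)^{1/2}(1-\Delta_y)^{1/2}Y\|^2 .
\]
Apply this to $Y=\Np^sa_xa_y\xi$ and use $\|v\|_1\leq C/N$.

We describe $N$-particle states through the contraction
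\[
\iota_t=U_{N,t}^*\,\mathbf 1(\cN\leq N)\,T_t:\ \cF_{\perp\ph_t}\to L^2_s(\bR^{3N}).
\]
Let $\cD_t$ be the space of all $\Xi\in\cF_{\perp\ph_t}$ with $\|\Np^s(\cK+1)^{1/2}\Xi\|<\infty$ for every $s$. It is invariant under $T_t$ and $T_t^*$, because $\nabla(\gamma_t-1)$ and $\nabla\sigma_t$ are Hilbert-Schmidt for fixed $N$. For $\psi\in D(H_N)$, the vector $u=\iota_t^*\psi=T_t^*U_{N,t}\psi$ thus belongs to $\cD_t$. By \eqref{eq:TN},
\begin{equation}\label{eq:u}
\|u\|=\|\psi\|,\qquad\|\Np^{1/2}u\|\leq C\sqrt N\|\psi\| .
\end{equation}

The first proposition expresses the Schr\"odinger equation in this representation. It is proved in Section \ref{sec:gen}.

\begin{prop}\label{prop:gen}
There are operators $\cQ_t$, $\cE_t$ and $e_{xy}$ with the following properties. Set
\[
L_{xy}=\sqrt N\big(\ph_t(x)\hat a_y+\ph_t(y)\hat a_x\big),\qquad S_{xy}=a_xa_y+L_{xy}+e_{xy}.
\]
Let $\psi\in D(H_N)$ and $u=\iota_t^*\psi$. For all $\Xi\in\cD_t$,
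\begin{equation}\label{eq:gen}
\la H_N\psi,\iota_t\Xi\ra=\la u,(\cQ_t+\kappa_N(t)+\bJ_t+\cE_t)\Xi\ra+\tfrac12\la Su,S\Xi\ra_v-\tfrac12\la Lu,fL\Xi\ra_v .
\end{equation}
For every $C^1$ family $\Xi_t\in\cF_{\perp\ph_t}$ with a bounded number of particles,
\begin{equation}\label{eq:dt}
\la\psi,i\partial_t(\iota_t\Xi_t)\ra=\la u,\cQ_t\Xi_t+i\dot\Xi_t\ra .
\end{equation}
Moreover,
\begin{equation}\label{eq:QE}
\cE_t=O(N^{-1/2}\Np),\qquad\bJ_t-\cK=O(\Np),\qquad\cQ_t+\kappa_N(t)-E_N=O(\sqrt N\Np),
\end{equation}
and, for every $s\in\bR$,
\begin{equation}\label{eq:Le}
\|\Np^sL\Xi\|_v\lesssim\|\Np^{s+1/2}\Xi\|,\qquad\|\Np^se\,\Xi\|_v\lesssim N^{-1/2}\|\Np^{s+1}\Xi\| .
\end{equation}
\end{prop}

From this we obtain the static estimate that replaces the a-priori bounds. For $\psi\in D(H_N)$ and $u=\iota_t^*\psi$, we define the weighted excitation energy
\[
[\psi]_t^2=\|\Np^{-1/2}\cK^{1/2}u\|^2+\|\Np^{-1/2}Su\|_v^2 .
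\]

\begin{prop}\label{prop:window}
Let $P=\mathbf 1(|H_N-E_N|\leq N^{2/3})$. For all $\psi\in\operatorname{Ran}P$ and all $\xi\in\cF^{\leq N}_{\perp\ph_t}\cap D(\cK)$,
\begin{equation}\label{eq:window}
[\psi]_t\lesssim N^{1/3}\|\psi\|,\qquad\|(1-P)\iota_t\xi\|\lesssim N^{-1/6}\|\xi\|_{(1/2)} .
\end{equation}
\end{prop}

\begin{proof}
Let first $\psi\in D(H_N)$ be arbitrary. By \eqref{eq:Le}, $|\la Lu,fL\Xi\ra_v|\lesssim\|u\|\|\Np\Xi\|$. Hence \eqref{eq:gen} and \eqref{eq:QE} give
\begin{equation}\label{eq:static}
\Big|\la(H_N-E_N)\psi,\iota_t\Xi\ra-\la u,\cK\Xi\ra-\tfrac12\la Su,S\Xi\ra_v\Big|\lesssim\sqrt N\|\psi\|\|\Np\Xi\| .
\end{equation}
We choose $\Xi=\Np^{-1}u$. By \eqref{eq:Le} and \eqref{eq:u},
\[
\|\Np^{-1/2}(L+e)u\|_v+\|\Np^{1/2}(L+e)\Np^{-1}u\|_v\lesssim\|u\|+N^{-1/2}\|\Np^{1/2}u\|\lesssim\|\psi\| .
\]
Since $a_xa_y\Np^{-1}=(\cN+3)^{-1}a_xa_y$, Cauchy-Schwarz yields
\[
\Re\la Su,S\Np^{-1}u\ra_v\geq\tfrac16\|\Np^{-1/2}a_xa_yu\|_v^2-Ce^{c|t|}\|\psi\|^2 .
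\]
Together with \eqref{eq:static}, these two bounds show that
\begin{equation}\label{eq:coercive}
[\psi]_t^2\lesssim\|(H_N-E_N)\psi\|\|\psi\|+\sqrt N\|\psi\|^2 .
\end{equation}
This implies the first claim.

For the second claim, let $\Psi=(1-P)\iota_t\xi$ and $\psi=(H_N-E_N)^{-1}\Psi$. Then $\|\psi\|\leq N^{-2/3}\|\Psi\|$, and $[\psi]_t\lesssim N^{-1/3}\|\Psi\|$ by \eqref{eq:coercive}. We apply \eqref{eq:static} with $\Xi=\xi$, and then \eqref{eq:trace} and \eqref{eq:Le}:
\[
\begin{split}
\|\Psi\|^2=\la(H_N-E_N)\psi,\iota_t\xi\ra&\lesssim[\psi]_t\big(\|\Np^{1/2}\cK^{1/2}\xi\|+\|\Np^{1/2}S\xi\|_v\big)+\sqrt N\|\psi\|\|\Np\xi\|\\
&\lesssim N^{-1/6}\|\Psi\|\|\xi\|_{(1/2)} .\qedhere
\end{split}
\]
\end{proof}

The last two terms in \eqref{eq:gen} do not cancel on the Bogoliubov state. They almost cancel after we add a small vector $\zeta$, which correlates the excitations with the condensate. Its properties are collected in the next proposition, proved in Section \ref{sec:cubic}. We measure regularity by
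\[
Z(\xi)=\|\xi\|_{(1/2)}+(\log N)\|\Np^3\xi\|+N^{-1/3}\|\xi\|_{(2)} .
\]

\begin{prop}\label{prop:cubic}
There is a $C^1$ family of operators $\cA_t:\cF^{\leq N}\to\cF^{\leq N+3}_{\perp\ph_t}$ such that, for $s\geq0$,
\begin{equation}\label{eq:A1}
\|\Np^s\cA_t\xi\|\lesssim N^{-1/2}\|\Np^{s+3/2}\xi\|,\qquad\|\dot\cA_t\xi\|\lesssim N^{-1/2}\|\Np^{5/2}\xi\| .
\end{equation}
If $\xi\in\cF^{\leq N}_{\perp\ph_t}\cap D(\cK)$, then $\zeta=\cA_t\xi$ belongs to $D(\cK)$ and, for all $u\in\cD_t$,
\begin{align}
\|\Np^{1/2}(a_xa_y\zeta+wL\xi)\|_v&\lesssim N^{-1/2}Z(\xi),\label{eq:A2}\\
\big|\la u,\cK\zeta\ra+\tfrac12\la a_xa_yu,fL\xi\ra_v\big|&\lesssim N^{-1/2}Z(\xi)\big(\|\Np^{-1/2}\cK^{1/2}u\|+N^{1/3}\|u\|\big).\label{eq:A3}
\end{align}
\end{prop}

\section{Quadratic evolution and proof of Theorem \ref{th:main}}

We first establish the properties of $\cU_{2,N}$.

\begin{prop}\label{prop:quad}
The first assertion of Theorem \ref{th:main} holds. For $\xi\in\cF^{\leq N}\cap D(\cK)$ and $s\geq0$, the family $\xi_t=\cU_{2,N}(t;0)\xi$ is $C^1$ and satisfies
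\begin{equation}\label{eq:prop}
\|\Np^s\xi_t\|\leq C\ee\|\Np^s\xi\|,\qquad\|\Np^s\dot\xi_t\|+\|\xi_t\|_{(s)}\leq C\ee\|\xi\|_{(s)} .
\end{equation}
\end{prop}

\begin{proof}
Write $\cJ_{2,N}(t)=\cK+\cR_t$. By Lemma \ref{lm:kernels} iv), $\cR_t$ is a $C^1$ family of bounded self-adjoint operators on $\cF^{\leq N}$. It changes $\cN$ by at most two, and
\begin{equation}\label{eq:R}
\|\Np^s\cR_t\xi\|+\|\Np^s\dot\cR_t\xi\|\lesssim\|\Np^{s+1}\xi\| .
\end{equation}
Hence \eqref{eq:U2N} has a unique unitary propagator, which preserves $D(\cK)$ and solves the equation there; see \cite[Section X.12]{RS}.

The operator $a^*(\ph_t)a(\ph_t)$ commutes with $\tilde b_x$ and $\tilde b_x^*$. By \eqref{eq:GP}, its time derivative is $-i[d\Gamma(h_t),a^*(\ph_t)a(\ph_t)]$. Its expectation is therefore conserved along $\cU_{2,N}$. Since its kernel is $\cF_{\perp\ph_t}$, the mapping property follows.

By \eqref{eq:R}, $|\la\xi,[\cR_t,\Np^{2s}]\xi\ra|\lesssim\|\Np^s\xi\|^2$. Gronwall's lemma gives the first bound in \eqref{eq:prop}, and the same bound for $\cU_{2,N}(t;t')$ with $t'$ between $0$ and $t$. For two solutions $\xi_t,\xi_t'$ in $D(\cK)$, we have $\partial_t\la\xi_t',\cJ_{2,N}(t)\xi_t\ra=\la\xi_t',\dot\cR_t\xi_t\ra$. Thus
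\[
i\dot\xi_t=\cJ_{2,N}(t)\xi_t=\cU_{2,N}(t;0)\cJ_{2,N}(0)\xi+\int_0^t\cU_{2,N}(t;t')\dot\cR_{t'}\xi_{t'}\,dt' .
\]
With \eqref{eq:R} and the first bound, this controls $\|\Np^s\dot\xi_t\|$. Since $\cK\xi_t=i\dot\xi_t-\cR_t\xi_t$, it also controls $\|\xi_t\|_{(s)}$.
\end{proof}

Next, we compare the modified operators with the standard ones. We have
\[
b_x^*b_y=a_x^*(1-\cN/N)_+a_y,\qquad b_xb_y=\sqrt{(1-\cN/N)_+(1-\Np/N)_+}\;a_xa_y,
\]
and both functions of $\cN$ differ from $1$ by at most $\Np/N$. Between vectors of $\cF_{\perp\ph_t}$, we may replace $\tilde b$ by $b$. For $u\in\cF_{\perp\ph_t}$ and $\xi\in\cF^{\leq N}_{\perp\ph_t}$, it follows that
\begin{equation}\label{eq:ab}
|\la u,(\bJ_t-\cJ_{2,N}(t))\xi\ra|\lesssim N^{-1}\|u\|\|\Np^2\xi\|,\qquad
\|U_{N,t}^*e^{B_t}\xi-\iota_t\xi\|\lesssim N^{-1}\|\Np^2\xi\| .
\end{equation}
For the second bound, use $e^{B}-T=\int_0^1e^{(1-r)B}(B-\bB)e^{r\bB}dr$, the estimate \eqref{eq:TN}, and the fact that $e^B$ preserves $\cF^{\leq N}_{\perp\ph_t}$.

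\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\xi\in\cF^{\leq N}_{\perp\ph}\cap D(\cK)$. We set
\[
\xi_t=\cU_{2,N}(t;0)\xi,\qquad\zeta_t=\cA_t\xi_t,\qquad\Xi_t=\xi_t+\zeta_t,\qquad\vartheta_t=\int_0^t\kappa_N(t')dt' .
\]
By \eqref{eq:prop}, $Z(\xi_t)\leq C\ee Z(\xi)$. For a normalized $\psi\in\operatorname{Ran}P$, we estimate the residual
\[
r_t(\psi)=\la H_N\psi,\iota_t\Xi_t\ra-\la\psi,(i\partial_t+\kappa_N(t))\iota_t\Xi_t\ra .
\]
We use \eqref{eq:gen}, \eqref{eq:dt} and $i\dot\xi_t=\cJ_{2,N}(t)\xi_t$, with $u=\iota_t^*\psi$. The operator $\cQ_t$ cancels, and we find $r_t(\psi)=\mathrm I+\mathrm{II}+\mathrm{III}$, where
\[
\begin{split}
\mathrm I&=\tfrac12\big\la Su,\;a_xa_y\xi_t+(a_xa_y\zeta_t+wL\xi_t)+L\zeta_t+e\,\Xi_t\big\ra_v,\\
\mathrm{II}&=\la u,\cK\zeta_t\ra+\tfrac12\la a_xa_yu,fL\xi_t\ra_v,\\
\mathrm{III}&=\big\la u,(\bJ_t-\cJ_{2,N}(t))\xi_t+(\bJ_t-\cK)\zeta_t+\cE_t\Xi_t-i\dot\zeta_t\big\ra+\tfrac12\la eu,fL\xi_t\ra_v-\tfrac12\la Lu,fL\zeta_t\ra_v .
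\end{split}
\]
Here the second entry in I is $S\Xi_t-fL\xi_t$. Its four summands are bounded in the norm $\|\Np^{1/2}\cdot\|_v$ by \eqref{eq:trace}, \eqref{eq:A2}, \eqref{eq:Le} and \eqref{eq:A1}. The term II is bounded by \eqref{eq:A3}. With Proposition \ref{prop:window}, we obtain
\[
|\mathrm I|+|\mathrm{II}|\lesssim N^{-1/2}Z(\xi_t)\big([\psi]_t+N^{1/3}\big)\lesssim N^{-1/6}Z(\xi_t).
\]
In III we only need $\|u\|=1$. By \eqref{eq:ab}, \eqref{eq:QE}, \eqref{eq:Le} and \eqref{eq:A1},
\[
|\mathrm{III}|\lesssim N^{-1/2}\big(\|\Np^{5/2}\xi_t\|+\|\Np^{3/2}\dot\xi_t\|\big)\lesssim N^{-1/2}\|\xi_t\|_{(2)}\leq N^{-1/6}Z(\xi_t).
\]
Hence $|r_t(\psi)|\leq C\ee N^{-1/6}Z(\xi)$, uniformly over all normalized $\psi\in\operatorname{Ran}P$.

The vector $e^{-iH_Nt}\psi$ is again normalized and in $\operatorname{Ran}P$, and
\[
\frac d{dt}\la e^{-iH_Nt}\psi,e^{-i\vartheta_t}\iota_t\Xi_t\ra=ie^{-i\vartheta_t}\,r_t(e^{-iH_Nt}\psi).
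\]
Integrating in time and taking the supremum over $\psi$, we get
\[
\big\|P\big(e^{-iH_Nt}\iota_0\Xi_0-e^{-i\vartheta_t}\iota_t\Xi_t\big)\big\|\leq C\ee N^{-1/6}Z(\xi).
\]
At the times $0$ and $t$, we now remove $\zeta$ by \eqref{eq:A1}, remove $P$ by the second bound in \eqref{eq:window}, and replace $\iota$ by $U_N^*e^B$ by \eqref{eq:ab}. This gives
\begin{equation}\label{eq:final}
\big\|e^{-iH_Nt}U_{N,0}^*e^{B_0}\xi-e^{-i\vartheta_t}U_{N,t}^*e^{B_t}\cU_{2,N}(t;0)\xi\big\|\leq C\ee N^{-1/6}Z(\xi).
\end{equation}

Finally, we choose $\xi=\mathbf 1(\cN\leq M)\xi_N$ with $M=N^{1/21}$. By \eqref{eq:ass},
\[
\|\xi_N-\xi\|\leq CM^{-3}=CN^{-1/7},\qquad Z(\xi)\leq C\big(M^{1/2}+\log N+N^{-1/3}M^2\big)\leq CN^{1/42}.
\]
Both operators applied to $\xi$ on the left of \eqref{eq:final} are isometries, and $1/6-1/42=1/7$. This proves \eqref{eq:main}.
\end{proof}

\section{Generator of the fluctuations: proof of Proposition \ref{prop:gen}}\label{sec:gen}

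Let $n_0=\sqrt{(N-\cN)_+}$ and $n_1=\sqrt{(N-1-\cN)_+}$. Distinguishing the cases $\cN\leq N/2$ and $\cN>N/2$, we find
\begin{equation}\label{eq:n01}
|n_1-n_0|\leq C\sqrt{\Np/N},\qquad|n_0n_1-n_0^2+\tfrac12|\leq C\Np/N .
\end{equation}
We also have $|n_0n_1-N|\leq\Np$ and $|n_1-\sqrt N|\leq\Np^{1/2}$. For $\phi\in L^2(\bR^3)$ with $\la\ph,\phi\ra$ real, we define
\[
Q(\phi)=n_0\,a(\phi)+a^*(\phi)\,n_0+\la\ph,\phi\ra\,n_0^2,
\qquad\text{and we set}\qquad
\cQ=T^*Q(h\ph)T+iT^*\dot T .
\]

{\it The time derivative.} Let $\Phi_t=T_t\Xi_t$. We differentiate \eqref{eq:U}, as in \cite{LNS}. The derivative of the powers of $a^*(\ph_t)$ gives $a^*(\dot\ph)a(\ph)\iota\Xi$, which corresponds to $(a^*(q\dot\ph)n_0+\la\ph,\dot\ph\ra n_0^2)\Phi$. Differentiating $a(\ph_t)\Phi_t=0$ shows that $\dot\Phi=\Gamma(q)\dot\Phi-a^*(\ph)a(\dot\ph)\Phi$, and the last term contributes $-n_0a(\dot\ph)\Phi$. Since $i\dot\ph=h\ph$, we obtain
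\[
\la\psi,i\partial_t(\iota_t\Xi_t)\ra=\la U_{N,t}\psi,Q(h\ph)\Phi+i\dot\Phi\ra .
\]
This is \eqref{eq:dt}.

\medskip

{\it Completing the square.} By \eqref{eq:U}, $U_{N-1}a_xU_N^*=\ph(x)n_0+a_x$, and $U_{N-2}a_xa_yU_N^*$ equals
\[
D_{xy}=\ph(x)\ph(y)\,n_0n_1+n_1\big(\ph(x)a_y+\ph(y)a_x\big)+a_xa_y .
\]
Write $\Phi'=U_{N,t}\psi$ and $\Phi=T\Xi$. The kinetic and the potential energy then give
\begin{equation}\label{eq:HU}
\la H_N\psi,\iota\Xi\ra=\la\Phi',(\cK+Q(-\Delta\ph))\Phi\ra+\tfrac12\la D\Phi',D\Phi\ra_v .
\end{equation}
The cutoff $\mathbf 1(\cN\leq N)$ in front of $\Phi$ could be omitted here. Indeed, $\cK$ and $Q(\cdot)$ commute with it, and $D_{xy}$ maps $\{\cN\leq N\}$ into $\{\cN\leq N-2\}$ and $\{\cN>N\}$ into $\{\cN>N-2\}$.

We set $\tilde S=D-f\Pi$. Then
\[
\tfrac12\la D\Phi',D\Phi\ra_v=\tfrac12\la\tilde S\Phi',\tilde S\Phi\ra_v+\big\la\Phi',\big(X+X^*-\tfrac12\|f\Pi\|_v^2\big)\Phi\big\ra,
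\]
where
\[
X=\frac12\int vf\,\overline\Pi\,D=\frac m2\,n_0n_1+n_1a(W\ph)+\frac12\int g(x-y)\overline{\ph(x)\ph(y)}\,a_xa_y\,dxdy .
\]
By \eqref{eq:n01}, $X+X^*$ is the sum of $Q(W\ph)-m/2$, of the last line of \eqref{eq:bH}, and of an operator $\cE'=O(N^{-1/2}\Np)$. With $\tilde L_{xy}=\sqrt N(\ph(x)a_y+\ph(y)a_x)$, the first line of \eqref{eq:bH} equals $\cK+\frac12\int vf\,\tilde L^*\tilde L$. Hence \eqref{eq:HU} becomes
\begin{equation}\label{eq:square}
\begin{split}
\la H_N\psi,\iota\Xi\ra=\;&\Big\la\Phi',\Big(Q(h\ph)+\bH-\frac m2-\frac12\|f\Pi\|_v^2+\cE'\Big)\Phi\Big\ra\\
&+\tfrac12\la\tilde S\Phi',\tilde S\Phi\ra_v-\tfrac12\la\tilde L\Phi',f\tilde L\Phi\ra_v .
\end{split}
\end{equation}

\medskip

{\it Conjugation with $T$.} We have $\Phi'=Tu$ and $T^*\tilde LT=L$, and we define $S=T^*\tilde ST$. Since $\lambda\leq C/N$, the definition \eqref{eq:bJ} gives $T^*\bH T=\kappa'+\bJ+iT^*\dot T+O(\Np/N)$. Collecting the commutators produced by normal ordering in \eqref{eq:bJ}, we find
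\[
\kappa'=\|\nabla\sigma\|_\HS^2+\kappa''+\Re\la f\Pi,\gamma\sigma\ra_v .
\]
Now $\Pi+\gamma\sigma=f\Pi+(\gamma\sigma-k)$ and $\la f\Pi,\Pi\ra_v=Nm$. Completing the same square as above in \eqref{eq:kappa}, we get
\[
\kappa_N=\kappa'-\frac m2-\frac12\|f\Pi\|_v^2+\frac12\|\gamma\sigma-k\|_v^2 .
\]
The last term is $\lesssim1/N$ by Lemma \ref{lm:kernels} ii). So \eqref{eq:square} turns into \eqref{eq:gen}, with $\cE=O(N^{-1/2}\Np)$ by \eqref{eq:TN}.

\medskip

{\it Proof of \eqref{eq:QE}.} The bound on $\bJ-\cK$ follows from Lemma \ref{lm:kernels} iv). Since $|n_0^2-N|\leq\cN$ and $T^*\dot T=O(\Np)$, we have $\cQ=N\la\ph,h\ph\ra+O(\sqrt N\Np)$. As $E_N=N\la\ph,h\ph\ra-Nm/2$, it remains to check that $|\kappa_N+Nm/2|\lesssim1$. We use Lemma \ref{lm:kernels}, and we write $O(1)$ for numbers of modulus $\lesssim1$. Then $\kappa''=O(1)$. From $\|f\Pi\|_v\lesssim\sqrt N$ and from \eqref{eq:F0}, respectively,
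\[
\begin{split}
\tfrac12\|\Pi+\gamma\sigma\|_v^2&=\tfrac12\|f\Pi\|_v^2+O(1),\\
\|\nabla\sigma\|_\HS^2&=\la k,-\Delta_xk\ra+O(1)=\tfrac12\la w\Pi,f\Pi\ra_v+O(1).
\end{split}
\]
The two leading terms add up to $\frac12\la\Pi,f\Pi\ra_v=Nm/2$. By \eqref{eq:kappa}, this proves the claim.

\medskip

{\it Proof of \eqref{eq:Le}.} The bound on $L$ follows from $N\|v\|_1\|\ph\|_\infty^2\lesssim1$. Next, $\tilde S=(a_xa_y-k(x,y))+\tilde L+\tilde e$, with
\[
\tilde e_{xy}=\ph(x)\ph(y)(n_0n_1-N)+(n_1-\sqrt N)\big(\ph(x)a_y+\ph(y)a_x\big).
\]
Put $p=\gamma-1$ and $\rho=\sigma-k$. Then $\hat a_x=a_x+j_x$ with $j_x=a(p_x)+a^*(\sigma_x)$, and $[a_x,j_y]=\sigma(x,y)$. We obtain $S_{xy}=a_xa_y+L_{xy}+e_{xy}$, with
\[
e_{xy}=T^*\tilde e_{xy}T+j_xa_y+j_ya_x+j_xj_y+\rho(x,y).
\]
By Lemma \ref{lm:kernels}, $\|\rho\|_v\lesssim N^{-1/2}$, and the function $x\mapsto\|p_x\|+\|\sigma_x\|$ has norm $\lesssim1$ in $L^2\cap L^\infty$. Using $\|v\|_1\leq C/N$, and \eqref{eq:TN} for the first summand, we see that each of the five summands satisfies the second bound in \eqref{eq:Le}. \qed

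\section{The cubic correction: proof of Proposition \ref{prop:cubic}}\label{sec:cubic}

We define
\[
\nu(x,y)=-\sqrt N\,w(x-y)\ph(y),\qquad\alpha_x=\int\nu(x,y)a_y^*\,dy,\qquad d_x=\hat a_x-\tfrac12a^*(k_x),
\]
and
\begin{equation}\label{eq:defA}
A=\int a_x^*\,\alpha_x\,d_x\,dx,\qquad\cA=\Gamma(q)A .
\end{equation}
The subtraction in $d_x$ has a simple reason. In the expansion of the product $\prod_{i<j}(1-w(x_i-x_j))$, the term $w(x-y)w(x-z)$ occurs once for each unordered pair $\{y,z\}$. With $\hat a_x$ in place of $d_x$, it would be counted twice.

We write $d_x=a(\gamma_x)+a^*(\tau_x)$ with $\tau=\rho+k/2$, and we note the identities
\begin{equation}\label{eq:knu}
k(x,y)=\sqrt N\ph(x)\nu(x,y),\qquad a^*(k_x)=\sqrt N\ph(x)\alpha_x .
\end{equation}
Since $\|w\|_2\leq C/N$, we have
\begin{equation}\label{eq:nu}
\sup_x\|\nu(x,\cdot)\|+\sup_y\|\nu(\cdot,y)\|\lesssim N^{-1/2},
\end{equation}
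and the same holds for $\dot\nu$. Hence, for every $\Xi\in\cF$,
\begin{equation}\label{eq:Abd}
\|\Np^sA\,\Xi\|+\|\Np^s\dot A\,\Xi\|\lesssim N^{-1/2}\|\Np^{s+3/2}\Xi\| .
\end{equation}
Together with $\partial_t\Gamma(q_t)=O(\Np)$, this gives \eqref{eq:A1}.

\medskip

{\it Proof of \eqref{eq:A2}.} We first remove the projection. We have
\[
a_xa_y\Gamma(q)=\Gamma(q)\big(a_x-\ph(x)a(\ph)\big)\big(a_y-\ph(y)a(\ph)\big),\qquad\Gamma(q)L\xi=L\xi .
\]
The terms containing $a(\ph)$ contribute $\lesssim N^{-1/2}\|\Np^{3/2}A\xi\|\lesssim N^{-1}\|\Np^3\xi\|$ to \eqref{eq:A2}. It is therefore enough to prove \eqref{eq:A2} with $A\xi$ in place of $\zeta$.

The commutation relations give
\begin{equation}\label{eq:aaA}
a_xa_yA=A\,a_xa_y+A_xa_y+A_ya_x+A_{xy},
\end{equation}
where
\[
\begin{split}
A_x&=[a_x,A]=\alpha_xd_x+\int a_z^*\big(\nu(z,x)d_z+\tau(z,x)\alpha_z\big)dz,\\
A_{xy}&=[a_y,A_x]=\nu(x,y)d_x+\tau(x,y)\alpha_x+\int\nu(z,x)\tau(z,y)a_z^*\,dz+(x\leftrightarrow y).
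\end{split}
\]
By \eqref{eq:knu}, $\nu(x,y)d_x+\tau(x,y)\alpha_x=\nu(x,y)\hat a_x+\rho(x,y)\alpha_x$. Also $\nu(x,y)\hat a_x+\nu(y,x)\hat a_y=-wL_{xy}$. Therefore
\begin{equation}\label{eq:Axy}
A_{xy}+wL_{xy}=\rho(x,y)\alpha_x+\int\nu(z,x)\tau(z,y)a_z^*\,dz+(x\leftrightarrow y).
\end{equation}

We estimate the terms in \eqref{eq:aaA} and \eqref{eq:Axy}, applied to $\xi$, in the norm $\|\Np^{1/2}\cdot\|_v$.
\begin{itemize}
\item By \eqref{eq:Abd} and \eqref{eq:trace}, $Aa_xa_y\xi$ contributes $\lesssim N^{-1}\|\xi\|_{(2)}$.
\item The embedding $H^2\subset L^\infty$ and $d\Gamma((1-\Delta)^2)\leq(\cK+\cN)^2$ imply $\sup_z\|\Np^sd_z\Xi\|\lesssim\|\Xi\|_{(s)}$ for $s\geq0$. With \eqref{eq:nu} and $\sup_x\|\tau_x\|\lesssim1$, we get $\sup_x\|\Np^{1/2}A_x\Xi\|\lesssim N^{-1/2}\|\Xi\|_{(1)}$. Since $\int\|a_y\xi\|_{(1)}^2dy\leq\|\xi\|_{(3/2)}^2$, the terms $A_xa_y\xi$ and $A_ya_x\xi$ contribute $\lesssim N^{-1}\|\xi\|_{(3/2)}$.
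\item Since $\|\rho\|_v\lesssim N^{-1/2}$, the term $\rho(x,y)\alpha_x\xi$ contributes $\lesssim N^{-1}\|\Np\xi\|$.
\item For the integral in \eqref{eq:Axy}, we use $\|w\|_4^4\leq CN^{-3}$ and \eqref{eq:nu}:
\[
\begin{split}
\int|\nu(z,x)\tau(z,y)|^2dz&\lesssim N^3\|w\|_4^4\,|\ph(x)|^2+N^{-1}\sup_z|\rho(z,y)|^2\\
&\lesssim|\ph(x)|^2+\sup_z|\rho(z,y)|^2 .
\end{split}
\]
By Lemma \ref{lm:kernels} ii), the integral of this against $v(x-y)$ is $\lesssim1/N$. So this term contributes $\lesssim N^{-1/2}\|\Np\xi\|$.
\end{itemize}
All contributions are $\lesssim N^{-1/2}Z(\xi)$, which proves \eqref{eq:A2}.

\medskip

{\it Proof of \eqref{eq:A3}.} Commuting $\cK$ through \eqref{eq:defA}, we find
\begin{equation}\label{eq:KA}
\begin{split}
\cK A\xi=A\cK\xi+\int a_x^*a_y^*\Big\{&\big((-\Delta_x-\Delta_y)\nu\big)(x,y)\,d_x-2\nabla_x\nu(x,y)\cdot\nabla_xd_x\\
&+\nu(x,y)\big(-\Delta_xd_x+[\cK,d_x]\big)\Big\}\xi\;dxdy .
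\end{split}
\end{equation}
By the scattering equation \eqref{eq:scat}, $(-\Delta_x-\Delta_y)\nu=-N^{-1/2}g(x-y)\ph(y)+\nu'$, where
\[
\nu'(x,y)=\sqrt N\big(2\lambda(\chi f)(x-y)\ph(y)-2\nabla w(x-y)\cdot\nabla\ph(y)+w(x-y)\Delta\ph(y)\big).
\]
With $\omega(z)=\chi(z)(|z|+1/N)^{-2}$, Lemma \ref{lm:known} and $H^4\subset W^{2,\infty}$ give
\begin{equation}\label{eq:omega}
|\nu|+|\nabla_x\nu|+|\nu'|\lesssim N^{-1/2}\omega(x-y),\qquad|\nabla_xk(x,z)|\lesssim\omega(x-z)\big(|\ph(x)|+|\nabla\ph(x)|\big).
\end{equation}
In the last term of \eqref{eq:KA}, the part $a_x$ of $d_x$ drops out, because $[\cK,a_x]=\Delta_xa_x$. By \eqref{eq:F0},
\[
\begin{gathered}
-\Delta_xd_x+[\cK,d_x]=-\frac12\int g(x-z)\ph(x)\ph(z)a_z^*\,dz+d_x',\\
d_x'=\int\Big[\big((\Delta_z-\Delta_x)p\big)(x,z)\,a_z+\big(F^0-(\Delta_x+\Delta_z)\rho\big)(x,z)\,a_z^*\Big]dz .
\end{gathered}
\]
The kernels in $d'_x$ have Hilbert-Schmidt norm $\lesssim1$. For fixed $N$ we have $g,\omega\in L^2$, so these formulas show that $A\xi\in D(\cK)$. Since $\ph\in H^2$, also $\zeta\in D(\cK)$.

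Two terms in \eqref{eq:KA} contain $g$. In the second one we exchange $y$ and $z$ and use \eqref{eq:knu}. Their sum is then
\[
-N^{-1/2}\int g(x-y)\ph(y)\,a_x^*a_y^*\big(d_x+\tfrac12a^*(k_x)\big)\xi\,dxdy=-\frac12\int(vf)(x-y)\,a_x^*a_y^*L_{xy}\xi\,dxdy .
\]
This cancels the second term on the left of \eqref{eq:A3}. It remains to bound the other terms.

The term $A\cK\xi$ has norm $\lesssim N^{-1/2}\|\xi\|_{(3/2)}$. The projection is also harmless. We have $\la u,\cK\Gamma(q)A\xi\ra=\la u,d\Gamma(q(-\Delta)q)A\xi\ra$ and $\|q\Delta q-\Delta\|_\op\lesssim1$. Hence $\la u,\cK\zeta\ra$ differs from $\la u,\cK A\xi\ra$ by $\lesssim N^{-1/2}\|u\|\|\Np^{5/2}\xi\|$. Both errors are $\lesssim N^{-1/6}Z(\xi)\|u\|$.

Next, we split $\nabla_xd_x=\nabla_x(d_x-\frac12a^*(k_x))+\frac12a^*(\nabla_xk_x)$ and leave the second piece aside for a moment. By \eqref{eq:omega}, all other remaining terms in \eqref{eq:KA} consist of a kernel bounded by $N^{-1/2}\omega(x-y)$ and of one of the vectors
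\[
Y_x=d_x\xi,\qquad Y_x=d_x'\xi,\qquad Y_x=\nabla_x\big(a_x+a(p_x)+a^*(\rho_x)\big)\xi .
\]
In each case, $\int\|\Np Y_x\|^2dx\lesssim\|\xi\|_{(1/2)}^2$. We have $\int|z|^2\omega^2\leq C$. Cauchy-Schwarz and Hardy's inequality in $y$ thus give
\[
\begin{split}
N^{-1/2}\int\omega(x-y)|\la a_xa_yu,Y_x\ra|\,dxdy&\lesssim N^{-1/2}\Big(\int\frac{\|\Np^{-1}a_xa_yu\|^2}{|x-y|^2}dxdy\Big)^{1/2}\|\xi\|_{(1/2)}\\
&\lesssim N^{-1/2}\|\Np^{-1/2}\cK^{1/2}u\|\,\|\xi\|_{(1/2)} .
\end{split}
\]
For the piece left aside, we use \eqref{eq:omega} and $\int|z|\omega^2\leq C\log N$:
\[
\begin{split}
\Big|\int\nabla_x\nu(x,y)&\cdot\nabla_xk(x,z)\,\la a_xa_ya_zu,\xi\ra\,dxdydz\Big|\\
&\lesssim\frac{\log N}{\sqrt N}\Big(\int\frac{\|\Np^{-3/2}a_xa_ya_zu\|^2}{|x-y||x-z|}dxdydz\Big)^{1/2}\|\Np^{3/2}\xi\|\\
&\lesssim\frac{\log N}{\sqrt N}\,\|\Np^{-1/2}\cK^{1/2}u\|\,\|\Np^{3/2}\xi\| .
\end{split}
\]
In the last step we used $2|x-y|^{-1}|x-z|^{-1}\leq|x-y|^{-2}+|x-z|^{-2}$ and Hardy's inequality again. This proves \eqref{eq:A3}. \qed

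\appendix

\section{Properties of $f$, $\ph_t$ and of the kernels}

The following facts on the scattering solution and on the equation \eqref{eq:GP} are known. Part i) is the rescaled form of \cite[Lemma A.1]{ESY0}; see also \cite[Section 4]{BS}. For part ii), see \cite[Section 3]{BDS} and \cite[Prop. 4.2]{BS}.

\begin{lemma}\label{lm:known}
Let $V,\ell,\ph$ be as in Theorem \ref{th:main}, and let $N$ be large.
\begin{itemize}
\item[i)] We have $0\leq f\leq1$, $0\leq\lambda\leq C/N$, and
\[
Nw(x)\leq\frac{C\chi(x)}{|x|+1/N},\qquad N|\nabla w(x)|\leq\frac{C\chi(x)}{(|x|+1/N)^2}.
\]
\item[ii)] Equation \eqref{eq:GP} has a unique solution in $C(\bR,H^4(\bR^3))$. It conserves the $L^2$-norm and the energy $E_N$. Uniformly in $N$, $\|\ph_t\|_{H^1}\leq C$ and $\|\ph_t\|_{H^4}\leq Ce^{c|t|}$.
\end{itemize}
\end{lemma}

By \eqref{eq:GP}, $\dot\ph_t\in H^2$ and $\ddot\ph_t\in L^2$ are then continuous in $t$, with norms $\lesssim1$. In particular, $\|W_t\|_\infty+\|\dot W_t\|_\infty\lesssim1$.

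Call a $C^1$ family of operators $R_t$ \emph{op-bounded} if $\|R_t\|_\op+\|\dot R_t\|_\op\lesssim1$, and \emph{HS-bounded} if the same holds in the Hilbert-Schmidt norm. The product of an op-bounded and an HS-bounded family is HS-bounded. Recall that $p=\gamma-1$ and $\rho=\sigma-k$.

\begin{lemma}\label{lm:kernels}
Under the assumptions of Theorem \ref{th:main}, the following hold.
\begin{itemize}
\item[i)] We have $\|\eta\|_\HS\leq\|k\|_\HS\leq C$ and $\sup_x\|k_x\|\lesssim1$. The families $k,\eta,\dot\eta,\sigma$ are HS-bounded, and $(1-\Delta)k$, $(1-\Delta)\sigma$ are op-bounded.
\item[ii)] Let $R$ be one of $p$, $\rho$, $\gamma\sigma-k$. Then $(1-\Delta)R$ and $R(1-\Delta)$ are HS-bounded, and
\[
\sup_x\|R_x\|\lesssim1,\qquad\int\sup_x|R(x,y)|^2dy\lesssim1,\qquad\|R\|_v\lesssim N^{-1/2}.
\]
\item[iii)] The kernel
\begin{equation}\label{eq:F0}
F^0(x,y)=\tfrac12(-\Delta_x-\Delta_y)k(x,y)+\tfrac12g(x-y)\ph(x)\ph(y)
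\end{equation}
is HS-bounded.
\item[iv)] The family $G$ in \eqref{eq:bJ} is op-bounded, and $F$ is HS-bounded.
\end{itemize}
\end{lemma}

\begin{proof}
i) and ii). Hardy's inequality gives $\|k\|_\HS\leq C\|\nabla\ph\|\leq C$. Since $\|Nw\|_2\leq C$, we also find $\sup_x\|k_x\|\lesssim1$, and $k,\dot k,\eta,\dot\eta$ are HS-bounded. By \eqref{eq:scat}, $\|(1-\Delta)Nw\|_1\leq C$. So convolution with $Nw$ maps $L^2$ into $H^2$, uniformly in $N$. As $H^2$ is an algebra, $(1-\Delta)k$ is op-bounded.

With $\pi=|\ph\ra\la\ph|$, we have $\eta-k=-\pi k-k\bar\pi+\pi k\bar\pi$. Hence $(1-\Delta)(\eta-k)$ is HS-bounded and $(1-\Delta)\eta$ is op-bounded. By \eqref{eq:ahat} and $\|\eta\|_\HS\leq C$, both $p$ and $\sigma-\eta$ have the form $\eta R'$ with $R'$ HS-bounded. Thus $(1-\Delta)R$ is HS-bounded for $R=p$, for $R=\rho$, and for $R=\gamma\sigma-k=\rho+p\sigma$. The statements on $\sigma=k+\rho$ follow. Each of the three kernels $R$ is Hermitian or symmetric, so $R(1-\Delta)$ is HS-bounded as well. The remaining bounds follow from $H^2\subset L^\infty$ and $\|v\|_1\leq C/N$.

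iii) By \eqref{eq:scat},
\[
\begin{split}
F^0(x,y)=\;&N\lambda(\chi f)(x-y)\ph(x)\ph(y)+\tfrac12Nw(x-y)\big[\Delta\ph(x)\ph(y)+\ph(x)\Delta\ph(y)\big]\\
&+N\nabla w(x-y)\cdot\big[\nabla\ph(x)\ph(y)-\ph(x)\nabla\ph(y)\big].
\end{split}
\]
The first line is HS-bounded by Lemma \ref{lm:known}. For the second line, we note that
\[
\begin{split}
\|\nabla\phi_1(\cdot+z)\,\phi_2-\phi_2(\cdot+z)\nabla\phi_1\|&\leq|z|\big(\|\nabla^2\phi_1\|_2\|\phi_2\|_\infty+\|\nabla\phi_1\|_4\|\nabla\phi_2\|_4\big)\\
&\leq C|z|\|\phi_1\|_{H^2}\|\phi_2\|_{H^2}.
\end{split}
\]
We apply this with $\phi_1,\phi_2\in\{\ph,\dot\ph\}$ and use $\int|z|^2|N\nabla w|^2\leq C$.

iv) After normal ordering, $T^*\cK T$ has the $a^*a$-kernel $\gamma(-\Delta)\gamma+\sigma(-\Delta)\bar\sigma$. By i) and ii), this differs from $-\Delta$ by an op-bounded family. Its $a^*a^*$-kernel is
\[
\gamma(-\Delta)\sigma=-\Delta k-\Delta\rho+p(-\Delta)\sigma,
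\]
and the last two summands are HS-bounded.

The other three kernels in \eqref{eq:bH} are op-bounded, because $\|g\|_1\leq C$. Conjugation with $T$ multiplies them on both sides by $\gamma=1+p$ or by $\sigma$, up to transposition and complex conjugation. All resulting kernels are op-bounded. The resulting $a^*a^*$-kernels contain a factor $p$ or $\sigma$, and are therefore HS-bounded, with the single exception of $\frac12g(x-y)\ph(x)\ph(y)$. This kernel combines with the symmetrization of $-\Delta k$ to $F^0$. Finally, all kernels coming from \eqref{eq:Tdot} contain the HS-bounded factor $\dot\eta$, and $\lambda k$ is HS-bounded.
\end{proof}

\end{document}
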